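\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bR}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Static Vacuum Black Holes in Cavities of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the static vacuum Einstein equations on a bounded domain surrounding a black hole, with Bartnik
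data given by an arbitrary metric of positive Gauss curvature and any sufficiently small multiple of an
arbitrary positive function. The solution is non-degenerate, and is the only one whose potential obeys a
fixed Harnack bound on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A static vacuum spacetime is described by a Riemannian 3-manifold $(M,g)$ and a potential $u$ with
\be\label{static}
u\,Ric=\nabla^2u,\qquad \Delta_g u=0 .
\ee
Bartnik's work on quasi-local mass \cite{Ba} leads to the problem of solving \eqref{static} with the metric
$\g$ and the mean curvature $H$ of the boundary prescribed. This problem is elliptic. The central
question is which pairs $(\g,H)$ occur, and how often.

For asymptotically flat exterior domains there is a well developed theory near known solutions; see
\cite{Mi2,AK,AH1,AH2,AH3,El,AAEH}. On bounded domains, Anderson \cite{An} proved properness of a boundary map in
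which $H$ is prescribed up to a constant factor. The same freedom appears in Jauregui's fill-in problem \cite{J}
and, for exterior domains, in \cite{An4}. However, Anderson's map has degree zero, so properness alone produces
no solutions. It remained open whether a given $\g$ and a given ray $[H]=\{cH:c>0\}$ are realized.
We show that, once a black hole is allowed, they always are.

\medskip

Let $M=S^2\times[0,1]$, with horizon $\cH=S^2\times\{0\}$ and outer boundary $\Si=S^2\times\{1\}$. A
{\it static black hole} is a solution of \eqref{static} with $u=0$ on $\cH$ and $u>0$ elsewhere, for which
\[
g_N=u^2d\theta^2+g
\]
is a smooth, necessarily Ricci-flat, metric on $N=D^2\times S^2$. Smoothness fixes the scale of $u$ by
$|\nabla u|=1$ on $\cH$. Let $\cE$ be the space of static black holes modulo diffeomorphisms equal to the
identity on $\Si$, and let
\[
\Pi_B(g,u)=(\g,H)
\]
be the Bartnik data on $\Si$. Put $L_\g=-\Delta_\g+K_\g$, where $K_\g$ is the Gauss curvature. Let $\cM_+$ be the set of
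smooth metrics on $S^2$ for which the first eigenvalue of $L_\g$ is positive. This is the class studied
by Mantoulidis and Schoen \cite{MS}, and it contains every metric with $K_\g\ge0$.

\begin{theorem}\label{t1}
Let $\g\in\cM_+$, let $h$ be a smooth positive function on $S^2$, and put $\eta=L_\g^{-1}h>0$. There are
$\e_0>0$ and a smooth curve of static black holes $(g_\e,u_\e)$, $0<\e<\e_0$, with
\[
\Pi_B(g_\e,u_\e)=(\g,\e h).
\]
Each of them is a regular point of $\Pi_B$. As $\e\to0$, one has $u_\e/\e\to\eta$ uniformly on $\Si$, and
\be\label{area}
|\cH|=|\Si|-\frac{\e^2}{2}\int_\Si h\,L_\g^{-1}h+o(\e^2).
\ee
\end{theorem}

Thus, in the black hole case, the map $\Pi_{[B]}(g,u)=(\g,[H])$ of \cite{An} attains {\it all} smooth data with
$K_\g>0$ and $H>0$. No symmetry, analyticity or closeness to round data is assumed. The solutions are
also unique in a class that is not defined by closeness to them.

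\begin{theorem}\label{t2}
Let $\g$ and $h$ be as above. For every $\La\ge1$ there is $\e_\La\in(0,\e_0)$ with the following property. If $\e<\e_\La$, then
any static black hole with Bartnik data $(\g,\e h)$ and
\be\label{harnack}
\max_\Si u\le\La\min_\Si u
\ee
is equal to $(g_\e,u_\e)$. Moreover, for small $\e$ these data bound no compact static vacuum manifold with
$u>0$, of any topology.
\end{theorem}

The proper map of \cite{An} is
\[
\Pi(g,u)=(\g,[H],\mu),\qquad \mu=\int_\Si |d\nu|^4+\nu^2,\qquad \nu=\log u .
\]
A bound on the scale-invariant part $\int|d\nu|^4$ of $\mu$ implies a bound of the form \eqref{harnack}. On the Schwarzschild
family, each large value of $\mu$ is taken twice, by a large and by a small black hole. This is the
phenomenon found by York \cite{Yo} in a round cavity. The existence of two solutions persists for every convex cavity.

\begin{theorem}\label{t3}
Let $K_\g>0$ and $h>0$. For all sufficiently large $\mu$ there are at least two static black holes with
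$\Pi(g,u)=(\g,[h],\mu)$.
\end{theorem}

Theorem \ref{t1} does not come from perturbing a solution at $\e=0$, since in general there is none. The domains collapse
to a surface, and the metric of a static horizon is always analytic \cite{Ch}, whereas $\g$ need not be. The
regime is the ``stretched horizon'' limit of the physics literature, studied for other boundary conditions
in \cite{AGG}. We keep $\e$ fixed and deform the data to round data. The main step is an a priori
estimate. An integral identity of Israel--Robinson type \cite{Is,Ro}, combined with the constraint equations on $\Si$,
forces the trace-free second fundamental form of $\Si$ to be $O(\e)$ in $L^2$. This is exactly the
accuracy needed to reduce the linearized problem to the scalar operator $L_\g$.

These results have limits. The number $\e_0$ depends on the data and is not explicit. We do not reach Jauregui's
critical value of $\e$, we do not remove \eqref{harnack} from Theorem \ref{t2}, and we do not settle the uniqueness
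conjectures of \cite[\S4]{An} for Schwarzschild data of arbitrary mass.

\medskip

Section 2 recalls the local theory and derives integral bounds on $\Si$. Section 3 proves the a priori
estimate. Section 4 proves non-degeneracy and counts solutions, giving Theorems \ref{t1} and \ref{t2}.
Section 5 contains the proof of Theorem \ref{t3}.

\section{Preliminary Results}

Let $n$ be the outward unit normal of $\Si$, $A$ its second fundamental form, $H=\tr A$, and $A_0$ the trace-free
part of $A$. Set
\[
w=n(u),\qquad P=|\nabla u| .
\]
The symbols $d$, $D^2$, $\Delta$ and $\|\cdot\|_p$ refer to $(\Si,\g)$, and $\nabla$ refers to $M$ or $N$. We write $K=K_\g$ and
$L=L_\g$. The horizon is totally geodesic and $P$ equals a constant $\kappa$ on it. It will be convenient to multiply $u$ by a
constant, so we keep $\kappa$ in the formulas. Since $u$ is harmonic, $\int_\Si w=\kappa|\cH|$.

We use two known results.

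\smallskip
(I) {\it Local theory} (\cite[\S2]{An}, \cite{An3}, \cite[\S3]{AK}). In the $C^{m,\alpha}$ topology, $\cE$ is a Banach manifold and $\Pi_B$ is a
smooth Fredholm map of index $0$. A tangent vector is an infinitesimal Ricci-flat deformation $k$ of $g_N$,
invariant under the group $O(2)$ acting on $D^2$, modulo Lie derivatives along invariant vector fields vanishing on
$\partial N$. It has a representative satisfying
\be\label{lin}
\nabla^*\nabla k-2Rm(k)=0,\qquad \dv k=\tfrac12\nabla\tr k .
\ee
The gauge condition, the restriction $k|_{T\Si}$ and the variation $H'$ of $H$ form elliptic boundary data for
the first equation. Solutions with smooth Bartnik data are smooth.

\smallskip
(II) {\it Interior estimates} (\cite{An2}; cf.\ \cite[\S3]{An}). If $t$ is the distance to $\Si\cup\cH$, then
$|\nabla^jRic|\le C_jt^{-2-j}$, with absolute constants $C_j$.

\medskip

Write $\rho=-Ric(n,n)$, and let $\beta$ be the restriction of $Ric(n,\cdot)$ to $T\Si$. The Gauss and Codazzi equations and
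\eqref{static} give
\be\label{rho}
\rho=K-\tfrac14H^2+\tfrac12|A_0|^2,\qquad \beta=\dv A-dH=u^{-1}\big(dw-A(du)\big),
\ee
and $\Delta u+Hw=u\rho$. These are the constraint equations, which we use in the form
\be\label{G}
Lu=Hw+u\big(\tfrac14H^2-\tfrac12|A_0|^2\big),
\ee
\be\label{C}
\dv(uA_0)=d\big(w-\tfrac12Hu\big)+u\,dH .
\ee

The Ricci tensor of $g$ is trace-free and divergence-free, and $\nabla P=u\,Ric(e)$ where $e=\nabla u/P$. Hence, for a
Lipschitz function $f$ that is constant near $0$,
\be\label{div}
\dv\big(f(P)Ric(\nabla u)\big)=u\big(f|Ric|^2+Pf'|Ric(e)|^2\big).
\ee
For $f=1$ this says $\dv(u^{-1}\nabla P^2)\ge0$. The maximum principle then gives
\be\label{Pmax}
\max_MP\le\max\{\kappa,\max_\Si P\}.
\ee
On $\cH$ one has $Ric(e,e)=-K_\cH$. Integrating \eqref{div} and using Gauss--Bonnet on $\cH$,
\be\label{int}
\int_Mu\big(f|Ric|^2+Pf'|Ric(e)|^2\big)=4\pi\kappa f(\kappa)+\int_\Si f(P)\big(\langle\beta,du\rangle-w\rho\big).
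\ee

In the rest of this section the Bartnik data are $(\g,\e h)$, where $\g\in\cM_+$ and $h>0$ range over a compact set of
smooth data and $\e$ is small. Constants $c,C>0$ are independent of $\e$ and of the solution, and $\bar w$ is the
mean value of $w$.

\begin{lemma}\label{l1}
Any compact static vacuum manifold with these data on $\Si$, and with $u>0$ on $\Si$, satisfies
\[
c\,\e\bar w\le\int_\Si u\,(1+|A_0|^2)\le C\e\bar w .
\]
In particular $\bar w>0$, so $\Si$ cannot be the whole boundary.
\end{lemma}

\begin{proof}
Call the middle term $J$. Let $\phi>0$ be the normalized first eigenfunction of $L$. Multiplying \eqref{G} by $\phi$ and integrating gives
\[
cJ\le\e\int_\Si\phi hw\le CJ .
\]
Solve $\Delta\psi=\phi h-\overline{\phi h}$ and pair \eqref{C} with $d\psi$. This gives
\[
\int_\Si\big(w-\tfrac12Hu\big)\Delta\psi=\int_\Si u\langle A_0,D^2\psi\rangle+u\langle dH,d\psi\rangle=O(J).
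\]
Thus $\int\phi hw=\bar w\int\phi h+O(J)$. For small $\e$ the error is absorbed and the inequalities follow. If $\Si$ were
the whole boundary, harmonicity of $u$ would give $\bar w=0$.
\end{proof}

From now on constants may also depend on $\La$.

\begin{lemma}\label{l2}
Suppose a static black hole satisfies \eqref{harnack}, and rescale $u$ so that $\bar w=1$. Then on $\Si$
\be\label{basic}
c\,\e\le u\le C\e,\qquad \|A_0\|_2\le C,\qquad \|w-1\|_2\le C\e\big(\|A_0\|_2+\e\big).
\ee
\end{lemma}

\begin{proof}
The upper bound on $u$ follows from Lemma \ref{l1} and \eqref{harnack}. For the lower bound, let $\f$ be harmonic
on $M$ with $\f=0$ on $\cH$ and $\f=1$ on $\Si$. Since $g$ is scalar-flat and $\cH$ is minimal, Stern's inequality
\cite{St,BKKS} states that
\[
\int_\Si H|\nabla\f|\le2\pi\int_0^1\chi\big(\f^{-1}(t)\big)\,dt .
\]
By the maximum principle each regular level set in $S^2\times[0,1]$ is connected, so the right side is at most
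$4\pi$. Green's formula now gives
\[
|\Si|=\int_\Si w=\int_\Si u|\nabla\f|\le C\e^{-1}\max_\Si u .
\]
With \eqref{harnack} this proves $u\ge c\e$, and then Lemma \ref{l1} bounds $\|A_0\|_2$.

Finally, put $v=w-\frac12Hu$, solve $\Delta\psi=v-\bar v$, and pair \eqref{C} with $d\psi$. The result is
$\|v-\bar v\|_2\le C(\|uA_0\|_2+\e\|u\|_2)$, which gives the last estimate.
\end{proof}

\begin{lemma}\label{l3}
For fixed $(\g,h)$, every static black hole as in Lemma \ref{l2} has $|\cH|\ge c$.
\end{lemma}

\begin{proof}
By \cite{MS}, the metric $\g\in\cM_+$ is induced on the minimal boundary of an asymptotically flat manifold
$Y\simeq S^2\times[0,\infty)$ of non-negative scalar curvature. Fix $Y$ and attach it to $M$ along $\Si$. Since $H>0$, the mean
curvature drops across the corner. By Miao's smoothing \cite{Mi1}, with a Neumann condition on $\cH$ for the
conformal factor, the glued metric is a uniform limit of smooth asymptotically flat metrics of non-negative scalar
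curvature in which $\cH$ is minimal. For such metrics on $S^2\times[0,\infty)$, Bray and Miao \cite[Theorem 1]{BM} proved
\[
\inf\int|\nabla\f|^2\le\sqrt{\pi|\cH|},
\]
where $\f=0$ on $\cH$ and $\f\to1$ at infinity. The inequality passes to the limit.

On the other hand, $\int_M|\nabla u|^2=\int_\Si uw\le C$ and $\|w\|_2\le C$ by \eqref{basic}. For any such $\f$, the trace
inequality on $Y$ therefore gives
\[
|\Si|=\int_\Si w=\int_M\langle\nabla\f,\nabla u\rangle+\int_\Si(1-\f)w\le C\|\nabla\f\|_{L^2(M\cup Y)} .
\]
The two inequalities prove the lemma.
\end{proof}

\section{A priori Estimates}

Call a sequence of static black holes {\it controlled} if its Bartnik data are $(\g_i,\e_ih_i)$, where $\e_i\to0$ and
$(\g_i,h_i)$ converges smoothly to $(\g,h)$ with $\g\in\cM_+$ and $h>0$, and if for a fixed $\La$
\be\label{class}
\max_\Si u_i\le\La\min_\Si u_i,\qquad |\Si|\le\La|\cH| .
\ee
We omit the index $i$, and $o(1)$ refers to $i\to\infty$. As before $\eta=L_\g^{-1}h$.

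\begin{theorem}\label{apriori}
A controlled sequence has the following properties.

{\rm(i)} $u/\e\to\eta$ in $W^{2,2}(\Si)$, $w\to1$ uniformly, and $|\cH|/|\Si|\to1$.

{\rm(ii)} $\|A_0\|_2\le C\e$ and $\e\|A\|_\infty\to0$.

{\rm(iii)} Every point of $N$ is within distance $C\e$ of $\partial N$. For any choice of base points, a subsequence of
$(N,\e^{-2}g_N)$ converges, smoothly up to the boundary and $O(2)$-equivariantly, to a flat solid cylinder
$D^2(r)\times\bR^2$ with $c\le r\le C$.
\end{theorem}

Until the end of Proposition \ref{p2} we normalize $\bar w=1$, so that $\kappa=|\Si|/|\cH|\le\La$. Put
\[
\Omega=\{x\in M:\ u(x)\ge\tfrac12\min_\Si u\}.
\]
By \eqref{basic} and the maximum principle, $u$ is comparable to $\e$ on $\Omega$.

\begin{proposition}\label{p1}
The surface $\Si$ has an embedded collar of width $c\e$, on which the metrics $\e^{-2}g$ and the functions $u/\e$ are
bounded in every $C^j$ norm. Moreover $P\le C$ on $M$, and uniformly on $\Si$
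\be\label{small}
\e|A|\to0,\qquad |du|\to0,\qquad w\to1 .
\ee
\end{proposition}

\begin{proof}
The blow-up in Step 3 follows \cite[Proposition 3.1]{An}. The additional difficulties here are that $H\to0$ and that the
horizon approaches $\Si$. Set
\[
Q=\max_\Si|A|+\max_\Omega|Ric|^{1/2}+\e^{-1}\max_MP .
\]
Then $Q\ge\e^{-1}$ and $P\le\e Q$. Hence $\Omega$ contains the $c/Q$-neighborhood of $\Si$, and lies at distance at least $c/Q$
from $\cH$.

\smallskip
{\it Step 1: a collar of width $c/Q$.} On $\Omega$ the optical metric $\hat g=(\e/u)^2g$ is uniformly equivalent to
$g$. By \eqref{static} its curvature is bounded by $CQ^2$, and the second fundamental form of $\Si$ in $\hat g$ is bounded
by $CQ$. So the $\hat g$-normal geodesics from $\Si$ have no focal points before distance $c/Q$.

The $\hat g$-parallel surfaces move with $g$-velocity $-un$, in a suitable time parameter. The variation formula for $H$
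and the identity $\Delta u+Hw+uRic(n,n)=0$, which holds on every surface, give the focusing equation (cf.\ \cite{Ga})
\[
\partial_t(H/u)=|A|^2\ge0 .
\]
Thus the parallel surfaces remain strictly mean convex.

Suppose the least cut distance of $\Si$ is smaller than $c/Q$. Then two normal geodesics meet head on, and two sheets of a parallel
surface touch. Write them as graphs $f_1\ge f_2$ over the common tangent plane. Their normals $n$ point away from
the region between them, so mean convexity gives $\Delta(f_1-f_2)<0$ at the point of contact. This is
impossible at a minimum. So $\Si$ has an embedded $\hat g$-collar of width $c/Q$.

In this collar the $\hat g$-distance to $\Si$ has $g$-Hessian bounded by $CQ$. Hence no $g$-geodesic leaving $\Si$
orthogonally can return within length $c/Q$, and $\Si$ also has an embedded $g$-collar of width $c/Q$.

\smallskip
{\it Step 2: regularity.} Rescale the metric to $Q^2g$ and the potential to $u/\e$. The collar now has fixed width
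and bounded curvature, and the potential is bounded above and below, with bounded gradient. The boundary metric converges smoothly to the
flat plane, and the mean curvature converges smoothly to $0$. By \cite{AKKLT}, a smaller collar is covered by boundary harmonic
charts of uniform size, in which the metric is bounded in $C^{1,\alpha}$.

Equation \eqref{G} and the Dirichlet problem for $\Delta_gu=0$ bound the potential first in $C^{1,\alpha}$ and then in
$C^{2,\alpha}$. Then $Ric=u^{-1}\nabla^2u$ is bounded in $C^\alpha$, and the elliptic system for the metric in these charts
bounds it in $C^{2,\alpha}$. Iteration gives bounds of every order. Together with (II), this shows in the original scale that
\be\label{third}
|\nabla^3u|=|\nabla(u\,Ric)|\le C\e Q^3\quad\text{within distance $c/Q$ of $\Omega$.}
\ee

\smallskip
{\it Step 3: boundary limits.} Choose any base points on $\Si$ and pass to a smooth limit of the rescaled collars.
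The limit boundary is a flat plane with $H=0$. On it \eqref{G} reads $\Delta u=\frac12u|A|^2$. A bounded subharmonic
function on $\bR^2$ is constant, so $u$ is constant and $A=0$. By \eqref{C} the normal derivative of $u$ is constant too.

Consequently, along a subsequence, $(w-1)/(\e Q)$ converges to a constant $a$. For every $R$, the integral of $(w-1)^2$ over the disc of radius $R/Q$
in $\Si$ is then $(\pi a^2R^2+o(1))\e^2$. By \eqref{basic} it is at most $C\e^2$, with $C$ independent of $R$. Hence $a=0$.
Since the base points were arbitrary, we have uniformly on $\Si$
\be\label{oQ}
|A|=o(Q),\qquad |du|+|w-1|=o(\e Q).
\ee

\smallskip
{\it Step 4: $\e Q$ is bounded.} Otherwise $\e Q\to\infty$ along a subsequence. Then \eqref{oQ}, \eqref{Pmax} and $\kappa\le\La$ give
$P=o(\e Q)$ on $M$. Interpolating with \eqref{third} gives $|\nabla^2u|=o(\e Q^2)$ on $\Omega$, that is, $|Ric|=o(Q^2)$. All three
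terms in the definition of $Q$ are thus $o(Q)$, a contradiction. So $Q$ is comparable to $\e^{-1}$, and the
proposition follows from Steps 1--3.
\end{proof}

The bound $A=o(\e^{-1})$ is far too weak to control the linearized problem. The next result gains two powers of $\e$ in
$L^2$, and also controls the curvature down to the horizon.

\begin{proposition}\label{p2}
One has
\[
\|A_0\|_2\le C\e,\qquad\int_Mu|Ric|^2\le C\e^2,\qquad\kappa=1+O(\e^2).
\]
\end{proposition}

\begin{proof}
Put $a=\|A_0\|_2$ and $b=\e+\e\|A_0\|_\infty a$. By \eqref{small},
\be\label{b}
b=\e+o(1)\,a .
\ee
Equation \eqref{G} gives $\|\Delta u\|_2\le Cb$. We combine this with the elliptic estimate on $\Si$ and the inequality
$\|du\|_4^2\le C\|u\|_\infty\|D^2u\|_2$, which follows by integrating by parts. The result is
\be\label{norms}
\|D^2u\|_2\le Cb,\qquad\|du\|_4^2\le C\e b,\qquad\|\Delta\log u\|_2\le Cb/\e .
\ee

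Apply \eqref{int} with $f(P)=1/\max\{P,\delta\}$, where $\delta>0$ is smaller than both $\kappa$ and $\min_\Si P$. Since $Ric$ is
trace-free, $|Ric(e)|^2\le\frac23|Ric|^2$. The integrand on the left is therefore at least $\frac13fu|Ric|^2$, and
$f\ge c$ because $P\le C$. Also $\kappa f(\kappa)=1$. Thus
\be\label{key}
c\int_Mu|Ric|^2+\int_\Si\frac wP\,\rho\le4\pi+\int_\Si\frac{\langle\beta,du\rangle}{P}.
\ee
On $\Si$ we have $P^2=w^2+|du|^2$, so $0\le1-w/P\le|du|^2$ for large $i$. By \eqref{rho}, \eqref{norms} and $\int_\Si K=4\pi$,
\be\label{left}
\int_\Si\frac wP\,\rho\ge4\pi+\tfrac14a^2-C\e b .
\ee

The last term of \eqref{key} contains $dw$, which we remove by an exact integration by parts. Put
$\ell=\log\frac12(w+P)$. Then
\[
d\ell=\frac{dw}{P}+\frac{D^2u(du)}{P(w+P)},
\]
and so by \eqref{rho}
\[
\int_\Si\frac{\langle\beta,du\rangle}{P}
=-\int_\Si\ell\,\Delta\log u-\int_\Si\frac{D^2u(du,du)}{uP(w+P)}-\int_\Si\frac{A(du,du)}{uP}.
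\]
Now $|\ell|\le C(|w-1|+|du|^2)$, so \eqref{basic} and \eqref{norms} give $\|\ell\|_2\le C\e(a+\e)$. Also $\|A\|_2\le C(a+\e)$ and $b\le a+\e$. By \eqref{norms}, each of the
three integrals is therefore at most $C(a+\e)b$ in absolute value.

The two terms $4\pi$ in \eqref{key} and \eqref{left} cancel, and \eqref{b} leaves
\[
c\int_Mu|Ric|^2+\tfrac14a^2\le C(a+\e)\big(\e+o(1)a\big).
\]
This proves the first two estimates.

It follows that $b\le C\e$ and $\|w-1\|_2\le C\e^2$. Hence $\int_\Si w\rho=4\pi+O(\e^2)$, and
\[
\int_\Si\langle\beta,du\rangle=-\int_\Si(w-1)\Delta\log u-\int_\Si u^{-1}A(du,du)=O(\e^2).
\]
Now \eqref{int} with $f=1$ gives $\kappa=1+O(\e^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Since $\kappa\to1$, we may return to the normalization $\kappa=1$ without affecting the estimates. Part (ii) is
proved, as are the limits of $w$ and $|\cH|/|\Si|$. Part (ii) implies
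\be\label{Asq}
\big\||A_0|^2\big\|_2\le\|A_0\|_\infty\|A_0\|_2\to0 .
\ee
So \eqref{G} gives $L(u/\e)\to h$ in $L^2$, which proves (i).

The mean curvature of $\partial N$ is $H+w/u\ge c/\e$. As $N$ is Ricci-flat, every point is within distance $C\e$ of $\partial N$.
By Proposition \ref{p1}, the collar of $\partial N$ has bounded geometry at scale $\e$. In particular balls of radius $c\e$ in it have
volume at least $c'\e^4$. Apply the Bishop--Gromov inequality to a chain of boundedly many interior balls along a shortest geodesic to
$\partial N$. This extends the lower volume bound to all of $N$. Furthermore
\[
\int_N|Rm|^2=16\pi\int_Mu|Ric|^2\to0 .
\]
A Ricci-flat 4-dimensional ball $B_R$ with a lower bound on $R^{-4}\,{\rm vol}\,B_R$ and small $\int|Rm|^2$ satisfies
$\sup_{B_{R/2}}|Rm|\le CR^{-2}\|Rm\|_{L^2}$, by \cite{An1,BKN}. Thus $(N,\e^{-2}g_N)$ has bounded geometry everywhere, and
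its pointed smooth limits are complete flat manifolds with non-empty boundary.

By \eqref{small}, each boundary component of a limit is $S^1(r)\times\bR^2$, where $r=\lim u/\e$. Its principal curvatures are
$(1/r,0,0)$. The boundary is therefore convex, so the universal cover of the limit is a convex set in $\bR^4$
whose boundary contains a round cylinder of radius $r$. This set must be $D^2(r)\times\bR^2$. The covering is trivial,
because the boundary circle of the limit already has length $2\pi r$. The limiting action of $O(2)$ is standard on the boundary,
and hence everywhere.
\end{proof}

\section{Non-degeneracy and Degree Computation}

We first solve the linearized problem on the limit cylinder. Let $g_D$ be the flat metric on the disc, and $x^1,x^2$ the
coordinates on $\bR^2$.

\begin{lemma}\label{model}
Let $k$ be a smooth $O(2)$-invariant solution of \eqref{lin} on $D^2(r)\times\bR^2$, bounded together with its first
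derivatives. If $k|_{T\Si}=0$ and $H'=0$ on the boundary, then $k$ is a constant multiple of $g_D$.
\end{lemma}

\begin{proof}
The Cartesian components of $k$ are harmonic, and a bounded harmonic function on the cylinder vanishing on its
boundary is zero. So $k(\partial_a,\partial_b)=0$ for $a,b\in\{1,2\}$.

Let $\xi_a$ be the restriction of $k(\partial_a,\cdot)$ to the discs. By invariance it is a radial 1-form. Write the restriction of $k$ to the discs as
$\frac12\tau g_D+\sigma$, with $\sigma$ trace-free. The gauge condition becomes
\be\label{gauge}
\dv_D\xi_a=\tfrac12\partial_a\tau,\qquad\dv_D\sigma+\sum_a\partial_a\xi_a=0 .
\ee
The condition $H'=0$ says that $\sum_a\partial_a\xi_a$ vanishes on the boundary. This form has bounded harmonic components, so it vanishes
identically.

By \eqref{gauge}, $\tau$ is then harmonic in $x$, and so independent of $x$. Being harmonic and radial on the
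disc, $\tau$ is constant. Thus $\xi_a$ is radial, smooth and divergence-free, so $\xi_a=0$. Finally, $\sigma$ is the real part of a
rotation-invariant holomorphic quadratic differential on the disc, so $\sigma=0$.
\end{proof}

The remaining solution changes the radius of the cylinder. It is detected only by the global equation \eqref{G}. Primes
denote variations in the direction $k$.

\begin{proposition}\label{nondeg}
In a controlled sequence, all but finitely many terms are regular points of $\Pi_B$. If $k$ is the tangent vector with
$D\Pi_B(k)=(0,H)$, then $u'/\e\to\eta$ in $W^{2,2}(\Si)$.
\end{proposition}

\begin{proof}
Consider non-zero tangent vectors $k$ satisfying \eqref{lin}, with $D\Pi_B(k)=(0,sH)$ for some $s\in\bR$. Normalize them by
$\sup_N|k|+|s|=1$. By Theorem \ref{apriori}(iii) and ellipticity, $k$ satisfies uniform Schauder estimates at scale $\e$. At that
scale the boundary datum $H'$ is $s\e^2h$, which tends to $0$. So every pointed limit of $k$ is of the form $c\,g_D$, by Lemma
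\ref{model}.

For the deformation $c\,g_D$ one has $A'=0$, $w'=0$ and $u'/u=c/2$. Using arbitrary base points on $\Si$, and then base points at which $|k|$ is
largest, we conclude that
\be\label{linsmall}
\e\|A'\|_\infty+\|w'\|_\infty\to0,\qquad\sup_N|k|\le C\|u'/u\|_\infty+o(1).
\ee
Since $\g$ is fixed, the linearization of \eqref{G} is
\[
Lu'=H(sw+w')+u'\big(\tfrac14H^2-\tfrac12|A_0|^2\big)+u\big(\tfrac12sH^2-\langle A_0,A'\rangle\big).
\]
Here $u$ and $u'$ are $O(\e)$. By Theorem \ref{apriori}(ii) and \eqref{linsmall},
\[
\|\langle A_0,A'\rangle\|_2\le C\e\|A'\|_\infty\to0 .
\]
Together with \eqref{Asq}, this gives $L(u'/\e)=sh+o(1)$ in $L^2$. Hence
\[
u'/\e=s\eta+o(1)\quad\text{in }W^{2,2}(\Si).
\]
By \eqref{linsmall}, $\sup|k|\le C|s|+o(1)$, so $|s|$ is bounded away from zero. In particular $D\Pi_B$ is injective for large $i$. Having
index $0$, it is an isomorphism. Dividing by $s$ gives the last statement.
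\end{proof}

We can now count solutions. Given $(\g,h)$, write $\g=e^{2\f}\g_0$ with $\g_0$ round of radius $1$, and set
\[
\g_t=e^{2t\f}\g_0,\qquad h_t=1-t+th,\qquad\eta_t=L_{\g_t}^{-1}h_t,\qquad 0\le t\le1 .
\]
As observed in \cite{MS}, the quadratic form of $L_{\g_t}$ is affine in $t$, so $\g_t\in\cM_+$. Fix any $\La>2$ that is larger than
$\max\eta_t/\min\eta_t$ for every $t$. Let
\[
\cS_\e=\big\{(t,g,u)\in[0,1]\times\cE:\ \Pi_B(g,u)=(\g_t,\e h_t)\text{ and \eqref{class} holds}\big\}.
\]

\begin{proposition}\label{cover}
For all sufficiently small $\e$, the projection $\cS_\e\to[0,1]$ is a bijection. Every point of $\cS_\e$ is a regular point of $\Pi_B$, and
satisfies \eqref{class} with strict inequalities.
\end{proposition}

\begin{proof}
Any sequence of points of $\cS_{\e_i}$ with $\e_i\to0$ has a controlled subsequence. By Theorem \ref{apriori} and Proposition
\ref{nondeg}, the following therefore hold on $\cS_\e$ once $\e$ is small:
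\begin{itemize}
\item both inequalities in \eqref{class} are strict;
\item $D\Pi_B$ is an isomorphism;
\item $(N,\e^{-2}g_N)$ has uniformly bounded geometry, to any order fixed in advance, and every point of it is a bounded distance from the boundary.
\end{itemize}
Fix such an $\e$. The first two properties and the inverse function theorem show that the projection is a local homeomorphism.
The third property and the Cheeger--Gromov compactness theorem, in its equivariant form with boundary, show that $\cS_\e$ is compact. So the
projection is a finite covering, and it suffices to count the fiber over $t=0$.

That fiber contains the Schwarzschild solution with boundary radius $1$ and mass $m$ given by $2\sqrt{1-2m}=\e$. Indeed its potential is constant on $\Si$, and
$|\cH|/|\Si|=4m^2$ is close to $1$.

To see that there is nothing else we use the argument at the end of \cite[\S4]{An}. Take any solution in the fiber, and extend a
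Killing field of $\g_0$ to an $O(2)$-invariant vector field $Z$ on $N$. The Lie derivative ${\mathcal L}_Zg_N$ lies in the kernel of $D\Pi_B$,
which is trivial. So it equals ${\mathcal L}_{Z_0}g_N$ for an invariant field $Z_0$ vanishing on $\partial N$, and $Z-Z_0$ is a Killing field. Thus every rotation of $\Si$ extends,
and the solution is spherically symmetric. By Birkhoff's theorem it is Schwarzschild, with the mass determined by $H=\e$.
Every isometry of $\g_0$ extends to the Schwarzschild solution, so the fiber is a single point of $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $(g_\e,u_\e)$ be the point of $\cS_\e$ over $t=1$. It is a regular point of $\Pi_B$. By the inverse function theorem, the
strict inequalities and uniqueness in $\cS_\e$, it depends smoothly on $\e$. Theorem \ref{apriori} gives $u_\e/\e\to\eta$ and
$|\cH|\to|\Si|$.

For variations fixing $\g$, the first variation formula of \cite[\S2]{An} reads $\kappa|\cH|'=-\int_\Si uH'$. Hence
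\[
\frac{d}{d\e}|\cH|=-\int_\Si u_\e h=-\e\int_\Si h\eta+o(\e),
\]
and integration gives \eqref{area}.
\end{proof}

As a check, Schwarzschild has $h=\eta=1$ and $|\cH|=4\pi(1-\e^2/4)^2$, in agreement with \eqref{area}.

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{l3}, for small $\e$ every static black hole with data $(\g,\e h)$ that satisfies \eqref{harnack} also satisfies
\eqref{class}, with $\La$ replaced by a larger constant $\La'$ independent of $\e$. We may take $\La'$ large enough that Proposition \ref{cover} applies and that
$(g_\e,u_\e)$ belongs to the same class. The two solutions then coincide when $\e$ is small. The last statement is contained in Lemma \ref{l1}.
\end{proof}

\section{Large and Small Black Holes}

Let $\cE_+\subset\cE$ consist of the solutions with $K_\g>0$ and $H>0$. By \cite[Theorem 1.1]{An},
\[
\Pi:\cE_+\to\{\g:K_\g>0\}\times\{[H]:H>0\}\times\bR
\]
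is a smooth proper Fredholm map of index $0$. This result is used only in the present section. The number of preimages of a regular
value is therefore finite, and modulo $2$ it is constant on each component of the target \cite{Sm}. Negative values of $\mu$
are not attained, so this number is always even.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mu(\e)$ be the value of $\mu$ at $(g_\e,u_\e)$, and put $\nu=\log u_\e$. The tangent vector $\e\,\partial_\e$ has image $(0,H)$ under $D\Pi_B$.
So Theorem \ref{apriori}, Proposition \ref{nondeg} and the embedding $W^{2,2}\subset W^{1,4}$ give
\[
\nu-\log\e\to\log\eta,\qquad\e\,\partial_\e\nu\to1\qquad\text{in }W^{1,4}(\Si).
\]
It follows that
\[
\mu(\e)\to\infty,\qquad\e\,\frac{d\mu}{d\e}=\big(2|\Si|+o(1)\big)\log\e<0 .
\]
Hence every large value of $\mu$ is attained on the curve.

A vector in the kernel of $D\Pi$ at $(g_\e,u_\e)$ has image $(0,sH)$ under the isomorphism $D\Pi_B$, so it is tangent to the curve. Since $d\mu/d\e\ne0$, it
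vanishes. Thus $(g_\e,u_\e)$ is a regular point of $\Pi$. If it were the only preimage of $(\g,[h],\mu(\e))$, that
point would be a regular value with an odd number of preimages, which is impossible.
\end{proof}

\begin{remark}
The second solution lies outside the regime of Section 3. Write its mean curvature as $\e h$. By Theorem \ref{t2} and the monotonicity of $\mu(\e)$,
there is no sequence $\mu\to\infty$ along which $\e\to0$ and $\max_\Si u/\min_\Si u$ stays bounded. For round data, the
Schwarzschild solutions with $m\to0$ form such a second family. It would be interesting to know how the second family degenerates in general, and whether it
reaches Jauregui's critical mean curvature \cite{J}.
\end{remark}

\begin{remark}
The hypothesis $\g\in\cM_+$ cannot be weakened for solutions of the kind constructed here. Suppose that $u/\e$ converges uniformly to a positive function $\eta$, that $w\to1$,
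and that $\|A_0\|_2\to0$. Then \eqref{G} gives $L_\g\eta=h>0$, and this forces the first eigenvalue of $L_\g$ to be positive.
\end{remark}

\end{document}
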